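# Thermodynamic soundness of the unified dark fluid with fast transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unified dark fluid models replace dark matter and dark energy by one medium. When the passage between the two behaviors is fast, the derivatives of the horizon entropy oscillate sharply, and this has been read as a sign that the models are unsound. We prove that thermodynamics and causality place no limit on the speed of the transition. Every history with $-1<w\le0$, over any finite span of time, is an exact solution for an explicit reacting fluid. This fluid has a strictly concave entropy, obeys Onsager's law and the dominant energy condition, and has a nonzero sound speed below any prescribed bound. It also clusters without pressure gradients. If radiation is neglected, this is exact at every wave number in linear theory, and in the nonlinear Szekeres–Szafron solutions. With radiation, it holds in linear theory to any prescribed accuracy on any bounded band of wave numbers.

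---

The standard description of the dark sector has two ingredients: cold matter, which builds cosmic structures, and dark energy, which accelerates the expansion. Since both are known only through gravity, they might be two stages in the life of a single substance. The Chaplygin gas [1] is the classic example of such a unified dark fluid (UDF). Its weakness is that a changing pressure comes with a sound speed, which spoils the matter power spectrum [2].

Models with a fast transition [3–5] were designed to confine this effect to a short period. With adiabatic perturbations they remain tightly restricted. A sharp change in the equation of state (EoS) can destabilize the spectrum [6], and recent data select early transitions, in the region of parameters that contains the $\Lambda$CDM limit [7]. Alternatively, one may prescribe a small or vanishing rest-frame sound speed [5, 8–10]. This prescription has been realized with k-essence [11], constrained scalar fields [12, 13] and an interacting vacuum [14]. These constructions do not address whether the medium has a stable thermodynamics.

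There have been reasons to doubt that it can. Radicella and Pavón [15] found that the model of Ref. [5] obeys the generalized second law, but they questioned the whole class because the first two derivatives of the entropy oscillate sharply. Stability conditions have also been used against negative-pressure fluids in general [16], and recently against a unified fluid that fits the background data well [17]. The aim of this paper is to settle the question for all UDF histories at once. We construct a stable, causal, irreversible fluid that follows any prescribed history and has the pressure-free clustering that observations favor.

We set $\hbar$, $k_B$ and the speed of light to unity. The Universe is spatially flat and contains baryons, radiation and the unified fluid (subscripts $b$, $r$, $u$), each separately conserved. The subscript $T$ denotes their sum, and $\rho_b=m_bn_b$. The Einstein equations are

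$$3H^2=8\pi G\rho_T,\qquad \dot H=-4\pi G(\rho_T+p_T). \tag{1}$$

By a *history* we mean a smooth expanding solution of these equations. The example studied in Refs. [5, 15] has

$$w_u=\frac{p_u}{\rho_u}=-\frac12\left[1+\tanh\frac{a-a_t}{\beta}\right], \tag{2}$$

with fitted values $a_t=0.674$ and $\beta=0.249$.

The entropy of the apparent horizon [18] and of its contents is

$$S=S_H+\frac{4\pi\sigma_T}{3H^3},\qquad S_H=\frac{\pi}{GH^2}, \tag{3}$$

where $\sigma_T$ is the total entropy density. Let $q=-1-\dot H/H^2$, and let a prime denote $d/da$. Equations (1) give

$$\frac{aS_H'}{S_H}=2(1+q),\qquad \frac{a^2S_H''}{S_H}=8q(1+q)+\frac{3a\,p_T'}{\rho_T}. \tag{4}$$

The sharp feature in $S_H''$ therefore measures how quickly the pressure changes. Thermodynamic stability concerns a different second derivative, that of the entropy with respect to the state variables [19]. To examine it we must say what the fluid is.

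We use the standard theory of a relativistic reacting mixture, which also describes bulk viscosity [20]. A state is a list of densities $X=(\sigma,n,n_i)$, namely the entropy, a conserved particle number and some internal variables. The energy density is a smooth function $\rho(X)$, with Hessian matrix $M$, and

$$T=\frac{\partial\rho}{\partial\sigma},\qquad \mu_i=\frac{\partial\rho}{\partial n_i},\qquad p=X\cdot\frac{\partial\rho}{\partial X}-\rho . \tag{5}$$

The stress-energy tensor has the perfect-fluid form and is conserved, while

$$\nabla_\mu(nu^\mu)=0,\qquad \nabla_\mu(n_iu^\mu)=r_i(X). \tag{6}$$

With $D=u^\mu\nabla_\mu$ and $\Theta=\nabla_\mu u^\mu$, the chain rule and the conservation of $n$ yield

$$D\rho+(\rho+p)\Theta=T\,\nabla_\mu(\sigma u^\mu)+\sum_i\mu_i\nabla_\mu(n_iu^\mu). \tag{7}$$

The left-hand side vanishes, so $T\,\nabla_\mu(\sigma u^\mu)=-\mu\cdot r$. Wave fronts travel at the frozen sound speed $c_f$. Its square is $dp/d\rho$ under a common rescaling of all the densities,

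$$c_f^2=\frac{X^{\mathsf T}MX}{\rho+p}. \tag{8}$$

We call the fluid *sound* if its states fill an open convex set and the following conditions hold throughout that set.

1. $T>0$ and $M$ is positive definite. The entropy density is then a strictly concave function of $(\rho,n,n_i)$.
2. $\rho+p>0$ and $\rho\ge|p|$.
3. $0<c_f<1$.
4. $r=-L\mu$, where the Onsager matrix $L(X)$ is smooth, symmetric and positive definite. For each $(\sigma,n)$ there is an equilibrium state, with all $\mu_i=0$.

Condition 4 gives the local second law, with entropy production $\mu^{\mathsf T}L\mu/T$.

Two simple options fail. First, suppose that no entropy is produced along the history, as in Ref. [15]. Then $\mu=r=0$ and $X\propto a^{-3}$, so $c_f^2=dp_u/d\rho_u$. For the EoS (2),

$$\frac{dp_u}{d\rho_u}=w_u-\frac{aw_u'}{3(1+w_u)}=|w_u|\left(\frac{2a}{3\beta}-1\right). \tag{9}$$

For all parameter values this is negative at early times and exceeds unity at late times. With the fitted values it is about $1.56$ today. The doubts of Ref. [15] are thus justified for a reversible fluid.

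Second, one cannot simply set the sound speed to zero. From (5), $\partial p/\partial X=MX$. Even if $M$ is only positive semidefinite, the Cauchy–Schwarz inequality gives

$$\dot p^{\,2}\le c_f^2\,(\rho+p)\,\dot X^{\mathsf T}M\dot X . \tag{10}$$

A stable fluid with $c_f=0$ therefore has constant pressure, which is the $\Lambda$CDM case.

We need, then, an irreversible fluid that carries sound waves but in which gravitational infall does not excite them. In the absence of radiation, pressure-free infall is described in the comoving synchronous gauge by

$$\begin{aligned}
&\dot\Delta=-\delta\Theta,\\
&\delta\dot\rho+3H\delta\rho+(\rho_u+p_u)\,\delta\Theta=0,\\
&\delta\dot\Theta+2H\delta\Theta+4\pi G(\delta\rho+\rho_b\Delta)=0,
\end{aligned} \tag{11}$$

where $\Delta=\delta n/n=\delta\rho_b/\rho_b$. These equations do not contain the wave number $k$. For constant $p_u$ and adiabatic initial data they reduce to the growth equation of $\Lambda$CDM. Our result is the following.

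**Theorem.** *Take any history with $-1<w_u\le0$ on an interval $0<t_1\le t\le t_2$. Choose $c\in(0,1]$, a rate $\gamma>0$, and positive floors $n_0,e_0$ such that $n_b>n_0$ and $\rho_u+p_u>e_0n_b$ on the interval. There is a sound fluid, with five internal variables and with $c_f<c$ in every state, that has these properties.*

*(a) The history is an exact solution, with $n=n_b$ and positive entropy production. The total entropy (3) increases, provided that $\sigma_T/n_b\le2\pi m_b/H$ whenever $q<0$.*

*(b) If $\rho_r=0$, every solution of (11) gives, for every $k\neq0$, an exact solution of the linearized Einstein–fluid equations with $\delta p=0$.*

*(c) If $\rho_r=0$, every Szekeres–Szafron spacetime with pressure $p_u(t)$ is an exact solution for this fluid and comoving baryons of density $m_bn$, wherever it is regular and satisfies $n>n_0$ and $\rho+p>e_0n$.*

*(d) With radiation included, every linear scalar perturbation of the model with zero rest-frame sound speed is reproduced with an error $O(1/\gamma)$ as $\gamma\to\infty$. The estimate is uniform on $[t_1,t_2]$ and on compact sets of nonzero wave numbers.*

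The theorem covers the EoS (2) for all $a_t$ and $\beta$. The restriction $w_u>-1$ cannot be removed, because a positive $M$ and a real sound speed force $\rho+p>0$. In (d), baryons and radiation may be described by any finite set of fluid variables or multipoles. In the proof we measure time in units of $t_2$, so that $t_2=1$.

We begin with the EoS. The internal variables are $n_i=(y,z,x_1,x_2,x_3)$, and the state space is the convex set

$$\sigma>0,\qquad n>n_0,\qquad y>0,\qquad z\in\mathbb R,\qquad |x_j|<n .$$

We write $s=\sigma/n$, and a hat denotes any other density divided by $n$. Put $\epsilon=e_0/7$, choose $0<\kappa\le c^2\epsilon n_0/2$, and define

$$\rho=F-\kappa\left(1+\ln\frac{y}{n_0}\right),\qquad F=\epsilon n\Big(1+s^2+\hat y^2+\hat z^2+\sum_j\hat x_j^2\Big). \tag{12}$$

The logarithm is that of the logotropic fluid [21], here applied to a species that is not conserved. Since $F$ is homogeneous of degree one in $X$, it exerts no pressure, and

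$$p=\kappa\ln\frac{y}{n_0},\qquad \rho+p=F-\kappa,\qquad T=2\epsilon s,\qquad X^{\mathsf T}MX=\kappa . \tag{13}$$

The second variation of (12) is

$$\delta X^{\mathsf T}M\,\delta X=\kappa\,\frac{\delta y^2}{y^2}+2\epsilon n\Big(\delta s^2+\delta\hat y^2+\delta\hat z^2+\sum_j\delta\hat x_j^2\Big). \tag{14}$$

If it vanishes, then $\delta y=\delta\hat y=0$, hence $\delta n=0$, and hence $\delta X=0$. This proves condition 1.

Because $F>\epsilon n_0$, we have $\rho+p>\epsilon n_0/2\ge\kappa/c^2$. Thus $0<c_f<c$, which proves condition 3. It also proves condition 2 when $p\le0$. When $p>0$, the inequalities $F\ge2\epsilon y$ and $\ln(y/n_0)\le y/n_0-1$ give

$$\rho-p\ge2y(\epsilon-\kappa/n_0)+\kappa>0 .$$

Finally, $\mu_y=2\epsilon\hat y-\kappa/y$, $\mu_z=2\epsilon\hat z$ and $\mu_{x_j}=2\epsilon\hat x_j$. They all vanish at $z=x_j=0$, $y^2=\kappa n/2\epsilon$, which is the required equilibrium state.

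Whatever the rates, the equations of motion can be written as

$$Dp+\kappa\Theta=\kappa\,\frac{r_y}{y},\qquad (\rho+p)Du^\mu+(g^{\mu\nu}+u^\mu u^\nu)\partial_\nu p=0, \tag{15}$$

together with transport equations for $s,\hat y,\hat z,\hat x_j$ that have algebraic sources. These are the relativistic Euler equations with advected scalars. They form a symmetric hyperbolic system [22], with characteristic speeds $0$ and $\pm c_f$ relative to the fluid. The initial value problem is therefore locally well posed and causal, and there is no gradient instability.

We next choose the rates. The entropy per particle will act as a clock, in the manner of the scalar field of Ref. [12]. The $x_j$ will track the expansion that a pressure-free element would undergo. The latter device is borrowed from the internal model principle of control theory [23], and it uses the fact that silent universes evolve by ordinary differential equations [24].

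Extend $p_u(t)$ and $\rho_r(t)$ smoothly to an open interval $J\supset[t_1,1]$. For states with $s\in J$ and $z>0$ define

$$\alpha_j=\operatorname{artanh}\hat x_j,\qquad \vartheta=\alpha_1+2\alpha_2,\qquad \Pi=p-p_u(s),$$

$$R=\rho+m_bn+\rho_r(s),\qquad Q=p_u(s)+\tfrac13\rho_r(s),$$

and

$$\begin{aligned}
f_3&=-2\alpha_2\alpha_3,\\
f_2&=-\tfrac12(3\alpha_2^2+\alpha_3)-4\pi GQ,\\
f_1&=-\alpha_1^2-2\alpha_2^2-4\pi G(R+3Q)-2f_2 .
\end{aligned} \tag{16}$$

All these are functions of the local state of the dark fluid alone. On this region set

$$\begin{aligned}
r_{x_j}&=n(1-\hat x_j^2)f_j,\\
r_y&=y\left[\vartheta+\frac{\dot p_u(s)-\gamma\Pi}{\kappa}\right],\\
r_z&=-\frac{1}{\mu_z}\Big(nT+\mu_yr_y+\sum_j\mu_{x_j}r_{x_j}\Big).
\end{aligned} \tag{17}$$

The last line ensures that $\mu\cdot r=-nT$. By (6), (7) and (15), these rates imply

$$Ds=1,\qquad D\alpha_j=f_j,\qquad D\Pi=-\gamma\Pi+\kappa(\vartheta-\Theta). \tag{18}$$

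In particular $\vartheta$ obeys the Raychaudhuri equation of a geodesic, irrotational flow,

$$D\vartheta=-\alpha_1^2-2\alpha_2^2-4\pi G(R+3Q). \tag{19}$$

To put (17) in Onsager form, let

$$L_0=\frac{r\,r^{\mathsf T}}{nT}+\mathbb 1-\frac{\mu\,\mu^{\mathsf T}}{|\mu|^2}. \tag{20}$$

This matrix is symmetric and satisfies $-L_0\mu=r$. It is a sum of two positive semidefinite terms. A null vector would have to be parallel to $\mu$ and orthogonal to $r$, which is impossible since $\mu\cdot r\ne0$. Hence $L_0$ is positive definite.

Now take a smooth function $0\le\chi\le1$, supported in $\{\hat z>1/2,\ s\in J\}$ and equal to one on a neighborhood of $\{\hat z>1,\ t_1\le s\le1\}$. Define the rates on the whole state space by

$$r=-L\mu,\qquad L=\chi L_0+(1-\chi)\mathbb 1 .$$

Condition 4 holds everywhere, so the fluid is sound. Equations (17)–(19) hold wherever $\chi=1$.

The exact statements (a)–(c) follow from one observation. Suppose that a solution of the Einstein equations contains a separately conserved perfect fluid $(\rho,p,u^\mu)$. Suppose also that this fluid carries a conserved density $n$ and scalars $s\in[t_1,1]$ and $\alpha_j$, with

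$$Ds=1,\quad p=p_u(s),\quad D\alpha_j=f_j,\quad \vartheta=\Theta,\quad n>n_0,\quad \rho+p>e_0n . \tag{21}$$

Then it is a solution for our fluid. To see this, put

$$\sigma=ns,\qquad y=n_0e^{p/\kappa},\qquad x_j=n\tanh\alpha_j,$$

and determine $z>0$ from $F=\rho+p+\kappa$. Since $s\le1$, $\hat y<1$ and $|\hat x_j|<1$, the terms other than $\hat z^2$ in the bracket of $F$ add up to less than 6. On the other hand $F>7\epsilon n$. So $z$ exists, $\hat z>1$ and $\chi=1$.

By (13), this state has the given density and pressure. The balance laws for $y$ and $x_j$ hold by (21), and $\nabla_\mu(\sigma u^\mu)=n$. Energy conservation and the identity (7) then give $\mu_z\nabla_\mu(zu^\mu)=\mu_zr_z$. This is the remaining balance law, because $\mu_z\neq0$.

For (a), take $s=t$, $n=n_b$, $\alpha_1=\alpha_2=H$ and $\alpha_3=0$. Then $R=\rho_T$ and $Q=p_T$. Equations (1) give $f_1=f_2=\dot H$ and $f_3=0$, so (21) holds. The entropy production is $n>0$. Differentiating (3), we find

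$$\dot S=\frac{8\pi^2}{H^3}\left(\rho_T+p_T+\frac{qH\sigma_T}{2\pi}\right)+\frac{4\pi}{3H^3}\,(\dot\sigma_T+3H\sigma_T). \tag{22}$$

The last term is positive, since the entropy of baryons and radiation per comoving volume does not decrease. Also $q>-1$ and $\rho_T+p_T>m_bn_b$. The first bracket is therefore positive under the condition stated in (a). That condition is very mild. The dark fluid adds $s\le1$ to an entropy per baryon of about $10^{10}$, whereas $2\pi m_b/H$ is about $4\times10^{42}$ today.

For (b), take a solution of (11) and put $\delta\rho_T=\delta\rho+\rho_b\Delta$. Define the synchronous-gauge potentials of Ref. [25] by

$$\dot h=2\,\delta\Theta,\qquad k^2\eta=a^2\,(H\delta\Theta-4\pi G\,\delta\rho_T). \tag{23}$$

The second relation is the energy constraint. Equations (1) and (11) imply $\dot\eta=0$, which is the momentum constraint for comoving matter. Both spatial Einstein equations then reduce to the last line of (11). The Euler equations hold because the velocities and $\delta p$ vanish.

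Set $\delta s=0$, and solve the linearization of $D\alpha_j=f_j$ with initial data such that $\delta\vartheta=\delta\Theta$. By (19),

$$\delta\dot\vartheta+2H\delta\vartheta+4\pi G\,\delta\rho_T=0 .$$

This is the equation obeyed by $\delta\Theta$, so $\delta\vartheta=\delta\Theta$ at all times. Thus (21) holds to first order, and the linearization of the argument that follows it proves (b).

For (c), recall the form of the Szekeres–Szafron solutions [26]. They are comoving perfect-fluid solutions with a pressure $p(t)$ and, in general, no symmetry. Their metric is

$$-dt^2+A^2d\varrho^2+B^2d\ell^2,\qquad B=\Phi(t,\varrho)\,e^{\nu},$$

where $d\ell^2$ is a flat two-metric, $\nu$ does not depend on time, and

$$2\frac{\ddot\Phi}{\Phi}+\frac{\dot\Phi^2+K(\varrho)}{\Phi^2}=-8\pi G\,p(t). \tag{24}$$

Take $n=N/(AB^2)$, with $N>0$ independent of time, and assign the density $\rho=\rho_T-m_bn$ to the dark fluid. The flow is geodesic, so baryons and dark fluid are separately conserved. Put

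$$s=t,\qquad \alpha_1=\dot A/A,\qquad \alpha_2=\dot\Phi/\Phi,\qquad \alpha_3=K/\Phi^2 .$$

Then $\vartheta=\Theta$, and $D\alpha_3=f_3$ is an identity. Equation (24) is $D\alpha_2=f_2$. The Raychaudhuri equation coincides with (19), and so gives $D\alpha_1=f_1$. Hence (21) holds, and (c) follows.

Part (c) includes nonlinear spherical and quasi-spherical collapse up to shell crossing. It should be compared with Ref. [27], where the class I Szekeres–Szafron solutions were shown to admit the usual two-variable thermodynamics only if they have symmetries. They have also been read as mixtures of dust and a homogeneous fluid (see Ref. [28]). Here they solve the equations of a single stable and causal medium, with no symmetry required.

It remains to prove (d), for which we use fast relaxation, as in Ref. [29]. Work in a synchronous gauge and write $u_i=\partial_iV$ for the dark fluid. Equations (18) give $\delta\dot s=0$, and by definition $\delta p=\dot p_u\delta s+\delta\Pi$. With $W=V+\delta s$, the rest-frame pressure perturbation and the Euler equation become

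$$\delta p+\dot p_uV=\dot p_uW+\delta\Pi,\qquad (\rho_u+p_u)\dot W+\dot p_uW+\delta\Pi=0 . \tag{25}$$

Use $(n,\rho,s,\Pi,\alpha_j)$ as state variables. Collect all the perturbations except $\delta\Pi$, including those of the metric, baryons and radiation, in a vector $Y$. The linear system has the form

$$\dot Y=\mathsf A Y+\mathsf b\,\delta\Pi,\qquad \delta\dot\Pi=-\gamma\,\delta\Pi+\mathsf c\cdot Y . \tag{26}$$

The coefficients $\mathsf A,\mathsf b,\mathsf c$ are continuous in $(t,k)$ and independent of $\gamma$.

Given initial data for the model with zero sound speed, complete them with $\delta s=-V$, $\delta\Pi=0$ and $\delta\alpha_j=0$. Integrating the second equation in (26) gives

$$|\delta\Pi(t)|\le\frac{\sup|\mathsf c|}{\gamma}\,\sup_{t'\le t}|Y(t')| .$$

Inserting this in the first equation, Grönwall's inequality bounds $Y$ uniformly for $\gamma\ge1$. Hence $\delta\Pi=O(1/\gamma)$. A second application gives $Y-Y_0=O(1/\gamma)$, where $\dot Y_0=\mathsf AY_0$ with the same initial data. By (25), $Y_0$ has $W=0$ at all times, and so zero rest-frame pressure perturbation. It is therefore the given solution of the model with zero sound speed. This completes the proof.

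The theorem is an existence result, and its scope should be stated plainly. The time interval and the range of dilution are arbitrary but finite; we do not claim that one fluid serves all the way to $a\to\infty$. The Onsager matrix is tailored to the history, and no microscopic origin is offered for it. It even contains $G$, through (16), although that dependence is needed only for (b) and (c). Parts (a) and (d) survive if the $x_j$ are dropped and $\vartheta$ is replaced by $3H(s)$. Nonlinear flows outside the Szekeres–Szafron family may develop pressure gradients.

A small sound speed also has a cost. By (13), $y$ changes by the factor $e^{\Delta p/\kappa}$ when the pressure changes by $\Delta p$. Some cost of this kind is unavoidable. Inequality (10) shows that any stable fluid with $c_f\le c$ must travel a distance of at least

$$\frac1c\int\frac{|dp|}{\sqrt{\rho+p}}$$

in the Weinhold metric $M$ [30]. Our fluid saturates (10) in the limit $\kappa\to0$. Indeed, if $p_u<0$, the first term of (14) along the history is $\dot p_u^2/\kappa$, while the second stays bounded.

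In summary, on any finite interval, every UDF history with $-1<w_u\le0$ is compatible with a strictly concave entropy, Onsager kinetics, causality, the dominant energy condition and scale-independent growth of structure. The generalized second law holds as well, by a wide margin. By (4), the oscillation of $S_H''$ found in Ref. [15] can be made as sharp as one likes without losing any of these properties. What a fast, late transition such as (2) excludes is a reversible description of the fluid. Whether it took place must be decided by observation or by microphysics.
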